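# Sparse Coded Matrix Multiplication That Wastes No Partial Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In coded matrix multiplication, slow workers can still contribute if each worker's job is split into ordered tasks. For sparse inputs, each task should involve few of the $\Delta$ unknown block products. This number is the weight of the task. The sparsely coded straggler optimal scheme of Das and Ramamoorthy has the optimal recovery threshold $k$, but it needs more than $\Delta$ finished tasks and has tasks of weight comparable to $\Delta$. We construct schemes with the same storage that decode from any $\Delta$ finished tasks, and we determine the weight that this requires. With $n=k+s$ workers, the least possible maximum weight is $\Theta(\min\{s,\Delta\})$ for all parameters. Asymptotically it equals $2ks/n$ when $s\le k$, and $n/2$ when $s\ge k$. We also give an explicit scheme for small clusters.

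## I. Introduction

When a matrix product is computed on a cluster, a few slow workers (stragglers) can delay the whole job. Erasure coding removes the need to wait for them [6]. Das and Ramamoorthy [1] addressed two costs of the usual codes: they discard whatever a slow worker has finished, and they turn sparse inputs into dense ones.

The sparsely coded straggler (SCS) optimal scheme of [1] gives each worker a list of tasks that starts with uncoded blocks of one input and ends with densely coded ones. It tolerates the largest possible number of failed workers. However, some of its finished tasks can be useless, and its coded tasks become denser as the job is split more finely.

We show that both drawbacks can be removed together. In our schemes no finished task is wasted, and the weight has a bound that does not depend on how finely the job is split. A matching lower bound shows that the weights are asymptotically optimal.

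Section II gives the model, earlier work and our contributions. Section III collects the tools. Section IV proves the lower bounds, and Section V presents the schemes. Section VI compares them with earlier schemes, and Section VII lists open questions.

## II. Background and Related Work

A master node wants $\mathbf A^T\mathbf B$. Each of $n$ workers can store a fraction $1/k_A$ of $\mathbf A$ and a fraction $1/k_B$ of $\mathbf B$. Put $k=k_Ak_B$ and $s=n-k\ge1$. Matrix-vector multiplication is the case $k_B=1$. We write $[m]=\{1,\dots,m\}$.

The matrices are split into $\Delta_A=\ell_Ak_A$ and $\Delta_B=\ell_Bk_B$ block-columns. A worker stores $\ell_A$ linear combinations of blocks of $\mathbf A$ and $\ell_B$ of blocks of $\mathbf B$. It computes their $\ell=\ell_A\ell_B$ products, called *tasks*, in a fixed order. Each task is a linear equation in the $\Delta=k\ell$ *unknowns* $\mathbf A_a^T\mathbf B_b$, which we denote by $(a,b)$.

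A *state* records how many tasks each worker has finished. It is *decodable* if the finished equations have rank $\Delta$. As in [1], [16], $Q$ is the least number such that every state with at least $Q$ finished tasks is decodable. Always $Q\ge\Delta$. If $Q=\Delta$, then any $k$ workers suffice, which is the optimal recovery threshold [6].

**Definition 1.** The *weight* $\omega_{i,p}$ of the $p$-th task of worker $i$ is the number of unknowns that occur in it. We write $\omega$ for the maximum weight of a scheme and $\bar\omega$ for its average weight.

For very sparse inputs, the cost of a task is roughly proportional to its weight [2], [4].

Our constructions use the format of the SCS scheme, namely $\ell_B=1$ and $N:=\Delta_A=\ell k_A$. We call the blocks of $\mathbf A$ *columns*. The $p$-th task of worker $i$ is
$$\Big(\sum_{a\in S_{i,p}}u_{i,p,a}\mathbf A_a\Big)^T\Big(\sum_{b\in T_i}v_{i,b}\mathbf B_b\Big),$$
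and its weight is $|S_{i,p}||T_i|$. The coefficients are drawn independently from a continuous distribution, and all decoding guarantees hold with probability one. A task *meets* a set $X$ of columns if $S_{i,p}\cap X\neq\emptyset$.

### A. Related Work

The SCS scheme takes $\Delta_A=\mathrm{LCM}(n,k_A)$. The first $\Delta/n$ tasks of each worker use uncoded columns. The remaining $\ell_c=\ell-\Delta/n$ tasks have weight $\Delta(1-k_B/n)$. Theorems 9 and 10 of [1] give recovery threshold $k$ and
$$Q=\Delta+(k_B-1)\ell_c .$$
The class-based scheme [2] keeps this layout and lowers the weight of the coded tasks, but it does not lower $Q$.

Das, Ramamoorthy, Love and Brinton [3], [4] study low weights with one task per worker. They prove that threshold $k$ forces $\omega\ge k(s+1)/n$, and they attain this bound in a range of parameters [4]. Several tasks per worker can be handled by treating each task as a virtual worker, as in their heterogeneous schemes. The same bound then forces weight at least $k(s\ell+1)/n$, which grows linearly in $\ell$.

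The value $Q=\Delta$ is already known for dense codes. It is attained by bivariate polynomial codes [5] and, for matrix-vector products, by universally decodable matrices [7], [8]. The sparser codes of [7] and [9] give up this guarantee. The order of the tasks is also used in the code design of [15]. Sparsest generator matrices for ordinary MDS codes are studied in [10].

We borrow several ideas:

- Workers that run through their data in opposite orders appear in staircase scheduling [11] and in the identity and anti-identity matrices of [7], [8].
- Proving invertibility by specializing coefficients along a matching is used in [1], [3], [4].
- Cyclic supports are used in [1], [3], [4].
- Expanders were applied to approximate gradient coding in [14].

### B. Summary of Contributions

- We prove that $Q=\Delta$ forces $\omega\ge\omega^*:=\dfrac{2k(s\ell+1)}{n(\ell+1)}$ (Theorem 1). For large $s$ and $\ell$, this is about twice the bound of [4].
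- For $s\le(1-\epsilon)k$ and every $\ell$, we achieve $Q=\Delta$ with $\omega\le\omega^*+O_\epsilon(1+s/\max\{k_A,k_B\})$ (Theorem 4).
- Together with a second pair of constructions (Theorem 3), this gives the optimal weight up to a constant factor for all parameters, and its asymptotic leading constant. This is our main result (Theorem 5).
- We give an explicit scheme with $Q=\Delta$ and weight $k$ that improves on the SCS scheme already for five workers (Theorem 2).

**Table I. Schemes with recovery threshold $k$.** Here $\zeta$ is the weight that [2] uses for $\mathbf B$.

| Scheme | Tasks per worker | $Q$ | Maximum weight |
|---|---|---|---|
| Bivariate polynomial [5] | any | $\Delta$ | $\Delta$ |
| SCS [1] | $n/\gcd(n,k_A)$ | $\Delta+(k_B-1)\ell_c$ | $\Delta(1-k_B/n)$ |
| Class-based [2] | $n/\gcd(n,k_A)$ | $\ge\Delta+(k_B-1)\ell_c$ | $k_A\zeta$ |
| Low-weight [4] | 1 | $\Delta=k$ | $\ge k(s+1)/n$ |
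| **This work** | **any** | $\Delta$ | $\Theta(\min\{s,\Delta\})$ |

## III. Preliminaries

We first reduce decoding to a flow problem.

**Definition 2.** Consider a state with $\Delta$ finished tasks. A *routing* splits one unit of mass from each finished task $(i,p)$ among the unknowns in $S_{i,p}\times T_i$, subject to two conditions.

- (R1) Each unknown receives one unit.
- (R2) For every worker $i$ and column $a$, worker $i$ sends at most one unit in total to the unknowns $(a,\cdot)$.

**Lemma 1.** If every state with $\Delta$ finished tasks has a routing, then $Q=\Delta$.

*Proof.* Consider the network
$$\text{source}\to(i,p)\to(i,a)_{\rm in}\to(i,a)_{\rm out}\to(a,b)\to\text{sink},$$
with unit capacities, where $a\in S_{i,p}$ and $b\in T_i$. A routing is a flow of value $\Delta$, so an integral flow of that value exists. It matches the finished tasks bijectively to the unknowns, and tasks of the same worker get different columns.

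Set the coefficient vector $u_{i,p}$ to the unit vector of the matched column. The decoding matrix becomes block diagonal, with one block for each column. The rows of a block are the vectors $v_i$ of $k_B$ distinct workers. Its nonzero entries are distinct indeterminates, and the matching gives a transversal of them. Hence every block has nonzero determinant.

The determinant of the decoding matrix is therefore a nonzero polynomial in the coefficients. There are finitely many states, so almost surely none of these determinants vanishes. ∎

Condition (R2) is automatic if $k_B=1$, or if the supports $S_{i,1},\dots,S_{i,\ell}$ of each worker are disjoint. If $T_i=[k_B]$ for all $i$, it suffices to send $k_B$ units to each column and split all mass equally over $b$. In particular, the fully dense scheme has $Q=\Delta$, since each task can spread its mass uniformly.

We use Hall's theorem in its supply–demand form, a case of max-flow min-cut. Suppose that total supply equals total demand. Then the demands can be met along the edges of a bipartite graph if and only if every set $X$ of sinks has demand at most the supply of its neighbors. If the edges have unit capacity, each source counts for the smaller of its supply and its number of neighbors in $X$.

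Next we recall expanders. A bipartite multigraph with left degree $d$ and right degree $g$ is a *$\rho$-expander* if the second singular value of its biadjacency matrix is at most $\rho\sqrt{dg}$. An *$r$-lift* replaces each vertex by a fiber of $r$ vertices and each edge by a perfect matching between fibers.

**Lemma 2** (Hall, Puder and Sawin [12, Cor. 1.3]). For every $r$, every connected bipartite multigraph has an $r$-lift whose new eigenvalues are bounded in absolute value by the spectral radius of the universal cover.

For degrees $d,g\ge2$, this radius is $\sqrt{d-1}+\sqrt{g-1}$. We start from graphs whose biadjacency matrix has rank one. The lifts given by Lemma 2, including repeated lifts, are then $\rho$-expanders with
$$\rho=\frac{\sqrt{d-1}+\sqrt{g-1}}{\sqrt{dg}}\le d^{-1/2}+g^{-1/2}.$$
They are connected when $\rho<1$.

The *density* of a vertex set is the fraction of its side that it occupies. The following facts are standard. Part (b) is Tanner's bound [13], and part (c) is the expander mixing lemma.

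**Lemma 3.** In a $\rho$-expander, let $X$ be a left set of density $\xi>0$. Let $\phi(t)$ be the fraction of the edges at a right vertex $t$ that end in $X$. Let $\mathbb E$ denote the average over right vertices.

(a) $\mathbb E\phi=\xi$ and $\mathbb E(\phi-\xi)^2\le\rho^2\xi(1-\xi)$.

(b) The neighborhood of $X$ has density at least $\xi/(\xi+\rho^2(1-\xi))$.

(c) Let $f$ map the right vertices to $[0,1]$, with mean $\eta$. Let $\bar f(X)$ be the average of $f$ over the edges leaving $X$. Then $|\bar f(X)-\eta|\le\rho\sqrt{\eta/\xi}$. In particular, $\bar f(X)\ge\theta>0$ implies
$$\eta\ge\min\{\theta/2,\ \theta^2\xi/(4\rho^2)\}.$$

*Proof.* For (a), apply the singular value bound to $1_X-\xi$. For (b), use $\xi^2\le\Pr(\phi>0)\,\mathbb E\phi^2$. For (c), write $\bar f(X)-\eta=\mathbb E[f(\phi-\xi)]/\xi$ and apply Cauchy–Schwarz. ∎

## IV. Lower Bounds

The first bound holds for every factorization $\ell=\ell_A\ell_B$ and every order of the tasks. It extends to coded tasks the averaging argument of [1, Thm. 1].

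**Theorem 1.** If $Q=\Delta$, then for every $h\in[\ell]$,
$$\sum_i\sum_{p\le h}(h+1-p)\,\omega_{i,p}\ \ge\ \Delta(nh-\Delta+1).\tag{1}$$
Consequently $\omega\ge\omega^*$ and $\bar\omega\ge ks/n$. If $s\ge k$, then also $\omega\ge\dfrac{n\Delta}{2(\Delta+n)}$.

*Proof.* For an unknown $z$, let $w_i(z)$ be the number of tasks that worker $i$ can finish before $z$ first occurs. If $z$ never occurs there, put $w_i(z)=\ell$. This state is not decodable, so $\sum_iw_i(z)\le\Delta-1$.

At least $\Delta-\sum_{p\le j}\omega_{i,p}$ unknowns have $w_i(z)\ge j$. Summing over $i$ and $j\le h$ gives
$$\Delta(\Delta-1)\ \ge\ \sum_z\sum_iw_i(z)\ \ge\ nh\Delta-\sum_i\sum_{p\le h}(h+1-p)\,\omega_{i,p},$$
which is (1).

For $h=\ell$, the right side of (1) is $k\ell(s\ell+1)$. The left side is at most $n\omega\ell(\ell+1)/2$, and also at most $n\ell^2\bar\omega$. This gives the first two consequences.

If $s\ge k$, take $h=\lceil2\Delta/n\rceil\le\ell$. The right side of (1) is then at least $\Delta nh/2$. Hence $\omega\ge\Delta/(h+1)\ge n\Delta/(2(\Delta+n))$. ∎

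The next result shows that the layout of [1] and [2] cannot reach $Q=\Delta$ when $k_B\ge2$.

**Proposition 1.** Suppose that $\ell_B=1$ and that the first $\Delta/n$ tasks of every worker use uncoded columns. Then $Q\ge\Delta+(k_B-1)\ell_c$.

*Proof.* Begin with the state in which exactly these $\Delta=k_BN$ tasks are finished.

Suppose that some column $a$ occurs in them at fewer than $k_B$ workers. Let $k_B-1$ workers, including those, finish everything.

Otherwise, each column occurs exactly once at each of exactly $k_B$ workers. Let $a$ be the column in the last finished task of some worker. Undo that task, and let the other $k_B-1$ holders of $a$ finish everything.

In both cases, at least $\Delta+(k_B-1)\ell_c-1$ tasks are finished. Yet $\mathbf A_a$ has been multiplied by at most $k_B-1$ combinations of the blocks of $\mathbf B$, so the state is not decodable. ∎

## V. Sparse Schemes with $Q=\Delta$

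### A. An Explicit Scheme

**Algorithm 1 (affine plane scheme).** *Input:* a prime power $\ell\ge n$.

1. Label the $\ell$ positions by $\mathbb F_\ell$, and label the workers by distinct elements of $\mathbb F_\ell$. Each task is then a point $(i,p)\in\mathbb F_\ell^2$.
2. Fix $k_A$ distinct nonzero slopes. Identify the $N$ columns with the lines of these slopes.
3. Let $S_{i,p}$ be the set of these lines through $(i,p)$, and let $T_i=[k_B]$.

**Theorem 2.** Let $r$ be the largest integer with $r(r+1)/2\le\ell(\ell-k)$, and put $\nu=\ell-r$. If $\nu>k_B$ and $k_A\nu(\nu-k_B)\ge\ell(\ell-k)$, then Algorithm 1 has $Q=\Delta$. Every task has weight $k$.

*Proof.* Discarding workers preserves $Q=\Delta$, so we may assume $n=\ell$. In a state with $\Delta$ finished tasks, exactly $s\ell$ tasks are unfinished. The supports within a worker are disjoint. By Lemma 1, it suffices to show that any set $X$ of $x\ge1$ lines meets at least $k_Bx$ finished tasks.

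The points of a line lie in distinct workers and distinct positions. Thus $j$ unfinished points on a line force at least $1+2+\dots+j$ unfinished tasks. Hence every line has at least $\nu$ finished points.

Let $\mu(t)$ count the lines of $X$ through the point $t$, and put $\gamma=1-1/k_A$. At most $\gamma x^2$ ordered pairs of lines in $X$ have different slopes. Therefore $\sum_t\mu(t)(\mu(t)-1)\le\gamma x^2$. By Cauchy–Schwarz, a set of points on which $\mu$ sums to $V$ contains at least $V^2/(V+\gamma x^2)$ points that meet $X$. This expression increases with $V$.

Apply this first to the finished points, where $V\ge\nu x$. At least $\nu^2x/(\nu+\gamma x)$ of them meet $X$. This suffices when $\gamma k_Bx\le\nu(\nu-k_B)$.

Apply it next to all points, where $V=\ell x$. At least $\ell^2x/(\ell+\gamma x)-s\ell$ finished points meet $X$. We have the identity
$$\ell^2x-(k_Bx+s\ell)(\ell+\gamma x)=(N-x)(\gamma k_Bx-s\ell/k_A).$$
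So this second bound suffices when $\gamma k_Bx\ge s\ell/k_A$. By hypothesis, the two ranges cover every $x$. ∎

**Example 1.** Take $n=\ell=5$ and $k_A=k_B=2$. Then $r=2$ and $\nu=3$, and the condition reads $6\ge5$. Hence $Q=20$, whereas the same system has $Q=21$ in [1] and $Q=23$ in [2].

More generally, the hypotheses hold whenever $n=\ell$ is a prime power, $k_A\ge3$ and $s\le n/8$. Indeed, in that case $\nu>n/2$ and $k_B\le n/3$.

### B. Any Number of Workers

For the rest of this section we assume $k_A\ge k_B$. This loses nothing, since one can compute $\mathbf B^T\mathbf A$ instead.

**Theorem 3.** There is an absolute constant $C$ such that, for all $n$ and $\ell$, each of the following is achievable with $Q=\Delta$:

(i) $\omega\le\min\{\Delta,28n\}$;

(ii) $\omega\le(1+C/\sqrt{k_A})\,n/2$.

*Proof.* The constructions and their analysis are in Appendices A and B. ∎

### C. Nearly Optimal Weight When $s<k$

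We now make the weight depend on $s$ rather than on $n$. The workers are paired, and the two members of a pair run through the same supports in opposite orders. To hide a column from a pair, more than $\ell$ of its tasks must then be left unfinished.

Each support has two parts. The sets $F_{j,q}$ use the pairing to give every column just enough protection. The sets $G_{j,q}$ have bounded size and come from an expander. They let surplus work at some positions replace missing work at others.

Fix $\epsilon\in(0,1)$ with $s\le(1-\epsilon)k$, and an integer $h$ with $\epsilon\ell\le h\le\ell$. Put
$$\theta=\frac{\epsilon}{12},\qquad d=\Big\lceil\frac{128}{\theta^3}\Big\rceil,\qquad\beta=\min\Big\{k_B,\ 1+\Big\lceil\frac{4s}{k_A}\Big\rceil\Big\},$$
$$m=\Big\lfloor\frac n{2k_B}\Big\rfloor,\qquad L=\Big\lfloor\frac md\Big\rfloor,\qquad g=\Big\lceil\frac{k_A}L\Big\rceil,\qquad D=\Big\lceil\frac{s\ell}{\beta(2\ell-h+1)}\Big\rceil+2d .$$

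If $k_A$ is large enough in terms of $\epsilon$, then
$$L\ge2d+1,\qquad d\le g\le3d,\qquad s\le(1-4\theta)\beta dL,\qquad D/L\le(1-4\theta)d+1.\tag{2}$$

To see this, note that $n/(2k_B)$ lies in $[k_A/2,k_A]$ and exceeds $dL$ by at most $d+1$. This gives the first two claims.

For the third, $s\le(1-6\theta)\beta n/(2k_B)$. When $\beta=k_B$, this follows from $2s/n\le1-\epsilon/2$. Otherwise it follows from $s\le\beta k_A/4$.

The fourth claim follows from the first and third, since $D\le s/\beta+2d+1$. In particular, $D\le m$.

**Algorithm 2 (paired expander scheme).**

1. Split the workers as evenly as possible into classes $c\in\mathbb Z_{k_B}$. The workers of class $c$ use the support $T_c=\{c,\dots,c+\beta-1\}\bmod k_B$. Each class has between $2m$ and $2m+2$ workers, numbered from $0$. Its workers $2j$ and $2j+1$ form *pair* $j$. Pair $m$ may be incomplete or empty.

2. Take the complete bipartite graph with $g$ left and $d$ right vertices. By Lemma 2, choose an $L$-lift $\Gamma_0$ of it, and then an $\ell$-lift $\Gamma$ of $\Gamma_0$. Number the right vertices of $\Gamma_0$ by $0,\dots,dL-1$, so that each fiber is a *run* of $L$ consecutive integers. The right vertices of $\Gamma$ are $(j,q)$, with $j<dL$ and $q\in[\ell]$.

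3. Mark $gL-k_A<L$ left vertices in one fiber of $\Gamma_0$ as *dummies*, along with the vertices of $\Gamma$ above them. Call the other left vertices of $\Gamma_0$ *groups*, and number them $0,\dots,k_A-1$. Identify the $N$ vertices of $\Gamma$ above the groups with the columns, so that each group consists of $\ell$ columns.

4. For $j<dL$, let $G_{j,q}$ be the set of columns adjacent to $(j,q)$. For $dL\le j\le m$, put $G_{j,q}=G_{j-dL,q}$.

5. Give group $x$ the arc $I_x=\{xD,\dots,xD+D-1\}\bmod m$. Let $I'_x$ consist of those $j\in I_x$ for which $\bigcup_qG_{j,q}$ does not contain group $x$.

6. For each $j<m$, list the columns of the groups $x$ with $j\in I_x'$, one group after another. Deal them cyclically into $F_{j,1},\dots,F_{j,h}$. All other sets $F_{j,q}$ are empty.

7. In every class, the $p$-th tasks of workers $2j$ and $2j+1$ have the respective supports
$$G_{j,p}\cup F_{j,p}\qquad\text{and}\qquad G_{j,\ell+1-p}\cup F_{j,h+1-p}.$$

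**Theorem 4.** For every $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ with the following property. Let $s\le(1-\epsilon)k$ and $\epsilon\ell\le h\le\ell$. Then there is a scheme with $Q=\Delta$ in which the first $h$ tasks of each worker have weight at most
$$\frac{2ks\ell^2}{nh(2\ell-h+1)}+C_\epsilon\Big(1+\frac s{k_A}\Big),$$
and all other tasks have weight at most $C_\epsilon(1+s/k_A)$. In particular, $h=\ell$ gives
$$\omega\le\omega^*+C_\epsilon(1+s/k_A).$$

The proof uses the next lemma to divide the work of each class among its blocks of $\mathbf B$. The lemma is proved in Appendix C.

**Lemma 4.** Consider a state with $\Delta$ finished tasks, of which $M_c$ lie in class $c$. There are numbers $\lambda_{c,b}\ge1/(4\beta)$, for $b\in T_c$, such that for all $c$ and $b$,
$$\sum_{b\in T_c}\lambda_{c,b}=1,\qquad\sum_{c:\,b\in T_c}\lambda_{c,b}M_c=N,\qquad\sum_{c:\,b\in T_c}\lambda_{c,b}\le3 .$$

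*Proof of Theorem 4.* If $k_A$ is bounded in terms of $\epsilon$, then so is $n\le2k_A^2$, and Theorem 3(i) suffices. We therefore assume (2) and use Algorithm 2.

We record four properties of the construction.

- Both $\Gamma_0$ and $\Gamma$ are $\rho$-expanders with $\rho^2\le4/d$.
- Each group has one neighbor in every run, and each right vertex has at most one dummy neighbor.
- The supports within a worker are disjoint.
- Each right vertex of $\Gamma$ is used by at most two pairs in a class, hence by at most four of its tasks. It follows also that $|I_x'|\ge D-2d$.

**Weights.** Each $j$ lies in at most $\lceil k_AD/m\rceil$ arcs. Hence
$$|G_{j,q}|\le3d,\qquad|F_{j,q}|\le\frac\ell h\Big(\frac{k_AD}m+1\Big)+1 .$$
Multiply by $|T_c|=\beta\le2+4s/k_A$. The stated weights follow from $\ell/h\le1/\epsilon$ and
$$\frac{k_A}m\le\frac{2k}n\Big(1+\frac4{k_A}\Big),\qquad\beta D\le\frac{s\ell}{2\ell-h+1}+(2d+1)\beta .$$

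**Reduction to one block of $\mathbf B$.** Fix a state with $\Delta$ finished tasks, so that $s\ell$ tasks are unfinished. Fix $b$, and consider only the $\beta$ classes with $b\in T_c$.

Give each finished task of class $c$ the supply $\lambda_{c,b}$, and give each column the demand $1$. Both totals equal $N$. If these demands can be met for every $b$, the resulting flows add up to a routing. By Lemma 1 and Hall's theorem, it remains to show:

> For every nonempty set $X$ of columns, the finished tasks that meet $X$ have total supply at least $|X|$.

Let $\xi=|X|/(gL\ell)$ be the density of $X$ in $\Gamma$.

**Large sets: $\xi\ge192/d$.** Add all dummies to $X$, and call the resulting density $\xi'$. Let $\phi$ refer to this enlarged set. A right vertex with no neighbor in $X$ has $\phi\le1/g\le\xi'/2$. By Lemma 3(a) and Chebyshev's inequality, the number of such vertices is at most
$$\frac{4\rho^2(1-\xi')}{\xi'}\,dL\ell\ \le\ \frac{(1-\xi')gL\ell}{12}\ =\ \frac{N-|X|}{12}.$$
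Each of them accounts for supply at most $4\sum_c\lambda_{c,b}\le12$. Thus the tasks that miss $X$ have supply at most $N-|X|$, as required.

**Small sets: $\xi<192/d$.** Every supply is at least $1/(4\beta)$, so it suffices to find $4\beta|X|$ finished tasks that meet $X$.

Call a pair with index $j<dL$ *good* if its two workers have together finished at least $\ell$ tasks. Because their orders are opposite, a good pair has a distinct finished task containing $G_{j,q}$ for every $q\in[\ell]$.

A pair that is not good has at least $\ell+1$ unfinished tasks, so there are fewer than $s$ such pairs. Let $f(j)$ be the fraction of the $\beta$ classes in which pair $j$ is good. By (2), the mean $\eta_0$ of $f$ is at least $4\theta$.

Call a group *weak* if the average of $f$ over its neighbors in $\Gamma_0$ is less than $\theta$. Let $\mathcal W$ be the set of weak groups, with density $\sigma=|\mathcal W|/(gL)$. If $\sigma>0$, Lemma 3(c) gives $\frac34\eta_0\le\rho\sqrt{\eta_0/\sigma}$. Hence
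$$\sigma\le\frac2{\theta d}.\tag{3}$$

*Case 1: at least half of $X$ lies outside the weak groups.* Call this part $X_1$. Put $f_1(j,q)=f(j)$ if $(j,q)$ is adjacent to $X_1$ in $\Gamma$, and $f_1(j,q)=0$ otherwise. Then $\bar f_1(X_1)\ge\theta$. By Lemma 3(c), the mean $\eta_1$ of $f_1$ satisfies
$$\eta_1\ge\min\{\theta/2,\ \theta^2d\xi/32\}\ge12\xi .$$
The last step uses $\xi<192/d$, $d\ge128/\theta^3$ and $\theta\le1/12$.

The good pairs therefore provide at least
$$\beta\eta_1dL\ell\ \ge\ 4\beta\xi gL\ell\ =\ 4\beta|X|$$
finished tasks that meet $X$.

*Case 2: more than half of $X$ lies in weak groups.* Some weak group $x$ contains at least $|X|/(2|\mathcal W|)\ge|X|/(6\sigma dL)$ columns of $X$. We show that the weak groups force many unfinished tasks outside $I_x$, which leaves many usable pairs inside $I_x$.

The arc $I_x$ intersects at most $D/L+2$ runs. By (2), it misses at least $4\theta d-3\ge2\theta d$ runs. So every group has at least a fraction $2\theta$ of its neighbors outside $I_x$.

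For $j<dL$, put $f_2(j)=1-f(j)$ if $j\notin I_x$, and $f_2(j)=0$ otherwise. Then $\bar f_2(\mathcal W)\ge2\theta-\theta=\theta$. By Lemma 3(c) and (3), the mean $\eta_2$ of $f_2$ satisfies
$$\eta_2\ge\min\{\theta/2,\ \theta^2d\sigma/16\}\ge8\sigma/\theta .$$
Thus $R:=\beta dL\eta_2$ pairs with indices outside $I_x$ are not good. They account for at least $R(\ell+1)$ unfinished tasks.

Call a pair with index in $I_x'$ *blocked* if it has finished fewer than $h$ tasks. A blocked pair has at least $2\ell-h+1$ unfinished tasks. The number of blocked pairs is therefore at most
$$\frac{s\ell-R(\ell+1)}{2\ell-h+1}\ \le\ \beta(D-2d)-\frac R2 .$$
At least $\beta(D-2d)$ pairs have index in $I_x'$, so at least $R/2$ of them are not blocked.

A pair that is not blocked has a distinct finished task containing $F_{j,q}$ for every $q\in[h]$. These sets cover group $x$, and each contains at most $\lceil\ell/h\rceil\le1/(6\theta)$ of its columns. The number of finished tasks that meet $X$ is thus at least
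$$\frac R2\cdot6\theta\cdot\frac{|X|}{6\sigma dL}\ =\ \frac{\theta\eta_2}{2\sigma}\,\beta|X|\ \ge\ 4\beta|X| .$$
This completes the proof. ∎

**Remark 1.** Taking $h=\lceil\epsilon\ell\rceil$ gives
$$\bar\omega\le(1+\epsilon)\frac{ks}n+C_\epsilon\Big(1+\frac s{k_A}\Big).$$
The counting argument of [4] gives $\bar\omega\ge k(s+1)/n$ for every scheme with threshold $k$, whatever its $Q$. So for large $s$ in this range, $Q=\Delta$ costs asymptotically nothing in average weight. The factor two in $\omega^*$ is the price of keeping all tasks equally light.

We can now state the main result.

**Theorem 5.** Let $\omega_{\min}$ be the least maximum weight among all schemes with $\ell$ tasks per worker and $Q=\Delta$. For all $k_A$, $k_B$, $s\ge1$ and $\ell$,
$$\omega_{\min}=\Theta(\min\{s,\Delta\}),$$
with absolute implied constants. As $k$, $s$ and $\Delta/n$ tend to infinity,
$$\omega_{\min}=(1+o(1))\cdot\begin{cases}2ks/n,&s\le k,\\ n/2,&s\ge k.\end{cases}$$

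*Proof.* If $s\le k$, Theorem 1 gives $\omega_{\min}\ge\omega^*\ge(s+1)/2$. If $s\ge k$, it gives $\omega_{\min}\ge\frac14\min\{n,\Delta\}$.

For the upper bound, use Theorem 4 with $\epsilon=1/2$ when $s\le k/2$. Otherwise $n<3s$, and Theorem 3(i) applies.

In the limit we have $\ell\ge\Delta/n\to\infty$ and $k_A\ge\sqrt k\to\infty$. Theorem 1 then gives both asymptotic lower bounds. They are matched by Theorem 4 for $s\le(1-\epsilon)k$, and by Theorem 3(ii) for $s\ge k$.

In the remaining range, Theorem 3(ii) is off by a factor of at most
$$(1+o(1))\frac{n^2}{4ks}\le(1+o(1))\Big(1+\frac{\epsilon^2}{4(1-\epsilon)}\Big).$$
Let $\epsilon\to0$. ∎

## VI. Comparisons

For $k_A\ge2$, the SCS scheme has maximum weight at least $\Delta/2$ and average weight at least $sk_B/2$. With the same number of tasks, Theorem 5 removes its $(k_B-1)\ell_c$ extra tasks and reduces both weights to $O(s)$.

The constants in Theorem 4 are very large, so that theorem is an asymptotic result. Algorithm 1 gives gains at small sizes. When $n$ is prime and $\ell=n$, it uses the same partition as the SCS scheme, and all its weights equal $k$. The SCS scheme then has
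$$Q=\Delta+(k_B-1)s,\qquad\omega=k(n-k_B),\qquad\bar\omega=k\big[1+(s-1)(1-k_B/n)\big].$$

Table II evaluates two cases from the formulas. The class-based row is the example in [2], which has a lower average weight than Algorithm 1 but a larger $Q$.

**Table II. Two small systems with $\ell=n$.**

| $(n,k_A,k_B)$ | $\Delta$ | Scheme | $Q$ | $\omega$ | $\bar\omega$ |
|---|---|---|---|---|---|
| $(5,2,2)$ | 20 | SCS [1] | 21 | 12 | 4 |
| | | Class-based [2] | 23 | 4 | 2.4 |
| | | Algorithm 1 | **20** | 4 | 4 |
| $(23,4,5)$ | 460 | SCS [1] | 472 | 360 | 51.3 |
| | | Algorithm 1 | **460** | 20 | 20 |

## VII. Conclusions and Future Work

Every partial computation can be used while the encodings stay sparse. The weight that this requires is now known up to a constant factor for all parameters, and asymptotically to first order.

Several questions remain. Theorems 3 and 4 rely on an existence theorem for expanders, and explicit versions with small constants would be useful. The exact optimum for small $s$ is open. We have not studied the condition numbers of the decoding matrices or measured running times on a cluster.

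## Appendix

### A. Proof of Theorem 3(i)

The dense scheme has weight $\Delta$. Put $L=\lfloor\Delta/(3n)\rfloor$. If $L\le5$, then $\Delta<18n$ and we are done. Assume $L\ge6$.

**Construction.** Apply Lemma 2 to two vertices joined by five edges. This gives a 5-regular $\rho$-expander with $L$ vertices on each side and $\rho^2=16/25$.

Represent column $a$ by the interval $[a-1,a)$. Cut $[0,N)$ into $L$ equal *cells*, and identify them with the left vertices. Every worker runs through the right vertices cyclically, in *rounds* of $L$ tasks. The support of a task consists of the columns that overlap a cell adjacent to its vertex. Let $T_i=[k_B]$.

Since $\Delta/(3n)<7L/6$, the weight is at most
$$5k_B(N/L+2)\le17.5n+10k_B\le28n .$$

**Routing.** We send $\Delta/L\ge3n$ units to each cell and spread them uniformly over its length. Each column then receives $k_B$ units.

A finished task in an incomplete round sends $1/5$ along each of its edges. In this way each cell gets at most one unit from each worker. Its remaining demand therefore lies in $[\frac23\Delta/L,\ \Delta/L]$.

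Let $R$ be the total number of complete rounds. The remaining demands sum to $RL$, so $R\ge\frac23\Delta/L$. We ask each complete round to deliver a fraction $1/R$ of every remaining demand.

A set of cells of density $\xi$ holds at most a fraction $\xi/(\xi+\frac23(1-\xi))$ of the remaining demand. Since $\rho^2<2/3$, Lemma 3(b) verifies Hall's condition. This proves (R1).

A complete round sends at most $3/2$ units to any cell. So a worker sends at most $1+\frac32\ell/L$ units to any cell. Using $L\le\ell/3$, it sends at most
$$\frac{L+3\ell/2}N\le\frac{11}{6k_A}$$
units to any column. This proves (R2) when $k_A\ge2$. If $k_A=1$, then $k_B=1$ and (R2) is automatic. ∎

### B. Proof of Theorem 3(ii)

By part (i), we may assume $k_A\ge4900$. Put $\delta=35/\sqrt{k_A}\le1/2$ and $m=\lceil n/2\rceil$. If $\Delta\le m$, the dense scheme suffices. Otherwise put
$$h=\lfloor(1-\delta)\Delta/m\rfloor+1,\qquad g=\lceil N/h\rceil,\qquad\mu=\lceil\ell/h\rceil .$$
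Then $h\le2\Delta/m\le4\ell$. It follows that
$$\mu h\le5\ell,\qquad g/\mu\ge k_A/5,\qquad N\le gh\le2N .$$

**Construction.** By Lemma 2, take an $h$-lift of the complete bipartite graph with $g$ left and $m$ right vertices. Since $1/g\le2k_B/m$, it is a $\rho$-expander with $\rho^2\le6k_B/m$.

Mark $gh-N<h$ left vertices of one fiber as dummies, and let the others be the columns. Label the right vertices $(j,q)$, with $0\le j<m$ and $q\in\mathbb Z_h$. For fixed $j$, their neighborhoods partition the left side.

The $p$-th tasks of workers $2j$ and $2j+1$ use the columns adjacent to $(j,p)$ and $(j,1-p)$, respectively. If $n$ is odd, we add a last worker that never finishes a task. Let $T_i=[k_B]$. The weight is at most
$$k_Bg\le\frac m{1-\delta}+k_B=\big(1+O(k_A^{-1/2})\big)\frac n2 .$$

**Routing.** Fix a state with $\Delta$ finished tasks, and let $\mathbb E_P$ denote the average over them. Merge the finished tasks of a worker that use the same right vertex into one source, whose supply is at most $\mu$. Join this source to its columns by edges of capacity one. This enforces (R2).

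By Hall's theorem, it suffices to show that every nonempty set $X$ of columns satisfies
$$\mathbb E_P\min\{1,\ |X\cap S_{i,p}|/\mu\}\ \ge\ |X|/N.\tag{4}$$

Each right vertex is used by at most $2\mu$ tasks. On nonnegative functions, $\mathbb E_P$ is therefore at most $2\mu mh/\Delta\le10m/k$ times the uniform average. By Lemma 3(a), every left set of density $\xi$ satisfies
$$\mathbb E_P(\phi-\xi)^2\le\frac{60}{k_A}\,\xi(1-\xi).\tag{5}$$

*Case 1: $|X|/N\ge240/k_A$.* Apply (5) to $X$ together with the dummies. This set has density $\xi\ge|X|/N$. By Chebyshev's inequality, at most a fraction $1-\xi$ of the finished tasks have $\phi\le\xi/2$. Every other finished task has
$$|X\cap S_{i,p}|\ge g\xi/2-1\ge24\mu-1\ge\mu .$$
This gives (4).

*Case 2: $|X|/N<240/k_A$.* Apply (5) to $X$ itself, whose density satisfies $\xi\le|X|/N\le2\xi$. We get
$$\mathbb E_P\phi^2\le2\xi^2+\frac{120\xi}{k_A}\le\frac{600\xi}{k_A}.$$

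Suppose that pair $j$ has finished $m_j$ tasks. These tasks correspond to $m_j$ consecutive integers $q$, so they cover each column at least $\lfloor m_j/h\rfloor$ times. Each column therefore lies in at least
$$\frac{\Delta-m(h-1)}h\ge\frac{\delta\Delta}h$$
finished tasks. Hence $\mathbb E_P\phi\ge\delta\xi$.

Put $K=\delta k_A/300\le g/\mu$. Since $\min\{1,y\}\ge y-y^2/4$, the left side of (4) is at least
$$\mathbb E_P\Big[K\phi-\frac{K^2\phi^2}4\Big]\ \ge\ \frac{\delta^2k_A}{600}\,\xi\ \ge\ 2\xi\ \ge\ \frac{|X|}N .$$
This proves (4). ∎

### C. Proof of Lemma 4

If $\beta=k_B$, take $\lambda_{c,b}=1/k_B$. Otherwise $k_A(\beta-1)\ge2s$.

Each class has between $k_A$ and $2k_A$ workers. So if class $c$ has $e_c$ unfinished tasks, then $N-e_c\le M_c\le2N$. Also $\sum_ce_c=s\ell$.

We send the mass $M_c$ to the blocks in $T_c$ so that every block receives $N$. First spread $U_c=\min\{M_c,N/2\}$ equally over $T_c$. Each block receives at most $N/2$ in this step.

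To distribute the remaining masses $M_c-U_c$, we check Hall's condition for a nonempty set $Z$ of blocks. Put $t_c=|T_c\cap Z|/\beta$, so that $\sum_ct_c=|Z|$. Let $\mathcal N$ be the set of classes with $t_c>0$. The condition is
$$\sum_{c\in\mathcal N}(M_c-U_c+t_cU_c)\ \ge\ N|Z| .$$

This is immediate if $\mathcal N$ contains every class. Otherwise $|\mathcal N|\ge|Z|+\beta-1$, because adding $\{0,-1\}$ to a nonempty proper subset of $\mathbb Z_{k_B}$ enlarges it.

Checking the cases $M_c\ge N/2$ and $M_c<N/2$ shows that
$$M_c-U_c+t_cU_c\ \ge\ \tfrac N2(1+t_c)-e_c .$$
The sum is therefore at least $N|Z|+\frac N2(\beta-1)-s\ell\ge N|Z|$.

Let $\lambda_{c,b}$ be the fraction of $M_c$ that is sent to $b$, with $\lambda_{c,b}=1/\beta$ if $M_c=0$. The two equalities of the lemma hold by construction. Since $U_c\ge M_c/4$, we have $\lambda_{c,b}\ge1/(4\beta)$.

Finally, classes with $M_c\le N/2$ have $\lambda_{c,b}=1/\beta$, so they contribute at most $1$ to $\sum_c\lambda_{c,b}$. The other classes contribute at most $2$, because $\sum_c\lambda_{c,b}M_c=N$. ∎
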